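# Meissner Effects and Commensurability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which grain boundaries expel strain the way a superconductor expels magnetic field. For finite networks of walls in two dimensions, with dislocations on lattice sites, we show that exponential screening forces every wall to be straight, periodic and endless. Triple junctions always leak. We find exactly how well an incommensurate wall can do instead: a decay $e^{-\omega(x)}$ is attainable if and only if $\int\omega'(x)^2dx<\infty$. For flat boundaries in three dimensions, we show that the critical stretched exponent is $2/3$ rather than $1/2$.

---

Sethna and Huang [1] proposed that crystals have a Meissner effect. A central piece of their evidence was the rule that stress dies off exponentially with distance from a grain boundary. In this paper I work out when the rule holds, and what replaces it when it fails. I'll begin with the textbook wall. I'll then treat screening as a constraint, and find all of its solutions among two-dimensional networks (Theorem 1). After that I'll build well-screened boundaries at every angle (Theorem 2), and show that their exponent is optimal in three dimensions too (Theorem 3). Three lemmas are proved in the appendix. Everything is done in linear elasticity.

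## I. Walls

Take an isotropic crystal in plane strain, with shear modulus $\mu$ and Poisson ratio $\nu$, and write $z=x+iy$. The trace of the stress and the lattice rotation $\theta$ combine into an analytic function [2],
$$f=\frac{1-\nu}{2\mu}(\sigma_{xx}+\sigma_{yy})+i\theta .$$
An edge dislocation at $n$, with complex Burgers vector $b$, contributes $b/[2\pi i(z-n)]$. So a configuration $b(n)$ produces a rotation gradient
$$2\pi|\nabla\theta|=|g_b|,\qquad g_b(z)=\sum_n\frac{b(n)}{(z-n)^2}.\tag{1}$$

Put equal dislocations at the multiples of $T$. Then $g_b=b(\pi/T)^2/\sin^2(\pi z/T)$, which decays exponentially with decay length $|T|/2\pi$, and $f$ jumps by $b/T$ across the wall. This is the familiar Meissner effect. But dislocation cores sit at lattice sites, so $T$ is a lattice vector, and we get only countably many angles. Any other angle needs uneven spacing, as Read and Shockley noticed [3].

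In a superconductor uneven spacing would be harmless. A ripple of wave number $k$ along a row of vortices decays like $\exp(-x\sqrt{k^2+\Lambda^{-2}})$, so the mass screens every arrangement. In a crystal the ripple decays like $e^{-|k|x}$, and the screening has to come from the arrangement itself.

A good deal has been learned since [1]. Lauteri and Luckhaus [4] and Fortuna, Garroni and Spadaro [5] showed in two dimensions that low energy produces grains, with the Read–Shockley boundary energy. Limkumnerd and Sethna [6] described the stress-free states of the continuum theory. These results concern the limit of vanishing lattice spacing, where the decay length has shrunk to zero. Long-range stresses have been computed for particular disordered [7] and quasiperiodic [8] walls, and found at triple junctions [9]. I know of no earlier result saying what the best possible arrangement can achieve.

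The closest mathematics starts from Szegő and Helson: a sequence with finitely many values and a gap in its spectrum is periodic. Borichev, Sodin and Weiss [10] extended this to stationary processes on $\mathbb Z$ with a sufficiently deep spectral zero, and asked about $\mathbb Z^d$. Lachièze-Rey [11] treated fields on $\mathbb Z^d$ whose spectrum lies in a simply connected set. Our walls need not be rows, and our hypothesis is a uniform bound on a single configuration. I'll point out borrowed ideas as they come.

A *rate* is a concave, increasing, Lipschitz function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. Only its behavior at large $x$ matters. Its Legendre transform is
$$\omega^*(t)=\sup_{x\ge0}\,[\omega(x)-tx]=\int_0^\infty(\omega'(x)-t)_+\,dx .$$
Exchanging the order of integration gives
$$\int_0^\infty\omega^*(t)\,t^{d-2}dt=\frac1{d(d-1)}\int_0^\infty\omega'(x)^d\,dx.\tag{2}$$
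Positive constants $C$ and $c$ may change from line to line.

## II. Screening as a Constraint

Let $\Gamma$ be a finite union of *arms*. After a rigid motion, each arm is the graph $\{t+i\varphi(t):t\ge0\}$ of a Lipschitz function. As we go out along one arm, the distance to the others must tend to infinity. An arm is *straight* if it is a ray, in any direction. A single flat wall has two arms, and a triple junction has three.

A *network* is a function $b$ on a planar lattice that takes finitely many complex values and vanishes farther than some distance $w$ from $\Gamma$. Thick walls, dipoles and partial dislocations are all allowed. A disc of radius $r\ge1$ holds at most $Cr$ dislocations. Hence the sites farther than $R\ge1$ from $z$ contribute at most $C/R$ to (1).

The network is *screened at rate $\omega$* if
$$|\nabla\theta(z)|\le Ce^{-\omega(\operatorname{dist}(z,\Gamma))}\quad\text{whenever }\operatorname{dist}(z,\Gamma)\ge w+1.\tag{3}$$
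The same bound on the stress implies (3), by the gradient estimate for the harmonic function $\operatorname{Re}f$.

A *periodic wall* is a configuration that is invariant under a lattice vector $T\neq0$ and supported in a strip parallel to $T$. By the example above, any finite sum of periodic walls is screened exponentially. Nothing else comes close.

**Theorem 1.** *Let a network be screened at rate $\omega$. Suppose that either*

*(a) its arms are straight and $\int_0^\infty\omega'^2dx=\infty$, or*

*(b) $\omega(x)=x/\Lambda$.*

*Then the network is a finite sum of periodic walls.*

So screened walls may cross, but they cannot end, bend or branch. Each runs along a lattice direction. The jump of $f$ across it is $B/T$, where $B$ is the Burgers vector per period, so on the square lattice its misorientation is rational. Condition (a) already holds for $\omega=c\sqrt x$, however small $c$ is.

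The proof rests on the fact that a screened wall has no free end (Appendix A).

**Lemma 1.** *Let $K=\{|\operatorname{Im}z|\le M|\operatorname{Re}z|+w'\}$. Let $a$ be a bounded function on the lattice, supported in $K\cap\{\operatorname{Re}z\ge0\}$, and nonzero at no more than $Cr$ sites of any disc of radius $r\ge1$. Suppose $|g_a(z)|\le Ce^{-\omega(\operatorname{dist}(z,K))}$ whenever $\operatorname{dist}(z,K)\ge1$. If $M=0$ and $\int\omega'^2=\infty$, or if $\omega(x)=x/\Lambda$, then $a=0$.*

### A. Each arm becomes periodic

Here I follow Szegő's idea that the past determines the future. Take an arm that carries infinitely many dislocations. Rotate it into a graph with Lipschitz constant $M$, where $M=0$ in case (a). Let $b_1$ be the restriction of $b$ to the sites within $w$ of this arm, and let $S$ be its support. Put $w'=2(1+M)w$. For every $n\in S$, both $S$ and the arm lie in $n+K$.

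Let $n_j\in S$ go to infinity. Along a subsequence, the translates $b_1(n_j+\cdot)$ converge site by site to some $a$ supported in $K$. The other arms recede, so the $C/R$ tail bound gives $g_b(n_j+z)\to g_a(z)$. By (3), and the boundedness of $g_a$ at distance at least one from $K$, *every such limit obeys the decay bound of Lemma 1*.

The real parts of the points of $S$ have bounded gaps. Otherwise we could take $n_j$ just after longer and longer gaps. The limit would vanish for $\operatorname{Re}z<0$ but not at $0$, contradicting the lemma.

For each $j$, only finitely many patterns can occur in $K\cap\{|\operatorname{Re}z|\le j\}$. So there are points $n_j$ and $n_j+T_j$ of $S$, with $\operatorname{Re}n_j\ge j$ and $\operatorname{Re}T_j>0$, such that
$$b_1(z+T_j)=b_1(z)\tag{4}$$
for $|\operatorname{Re}(z-n_j)|\le j$. I claim that for some $j$, equation (4) holds for all $\operatorname{Re}z\ge\operatorname{Re}n_j$.

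Suppose not. Let $m_j$ be a site in that half-plane where (4) fails, with the smallest real part. Let $p_j$ be a point of $S$ with the largest real part below $\operatorname{Re}m_j$. Then $\operatorname{Re}p_j\ge\operatorname{Re}n_j$, so $p_j+T_j\in S$ as well. One of $m_j$ and $m_j+T_j$ is in $S$, so $m_j-p_j\in K$. The gaps are bounded, so along a subsequence $m_j-p_j$ is a fixed vector $m$.

Take limits $a$ of $b_1(p_j+\cdot)$ and $a'$ of $b_1(p_j+T_j+\cdot)$. Their difference vanishes for $\operatorname{Re}z<\operatorname{Re}m$, but not at $m$. After shifting by $m$ and enlarging $w'$, this contradicts Lemma 1.

Thus, up to finitely many sites, each arm carries either nothing or one half of a periodic wall.

### B. The arms pair up

Parallel lattice vectors have a common multiple. We can therefore choose pairwise nonparallel $T_1,\dots,T_s$ so that each half-wall has one of them as a period. Write $\Delta_Tb=b(\cdot+T)-b$, and set
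$$P=\prod_i\Delta_{T_i},\qquad P_j=\prod_{i\ne j}\Delta_{T_i}.$$
Each half-wall is reduced to a finite set by its own difference operator. So $Pb$ has finite support, and $g_{Pb}=Pg_b$ is a rational function.

For small $c$ and large $r$, the $cr$-neighborhood of $\Gamma$ has too little area to cover the annulus $r\le|z|\le2r$. At an uncovered point, $|Pg_b|\le Ce^{-\omega(cr/2)}$. Also $\omega(x)/\log x$ is unbounded as $x\to\infty$, since otherwise $\omega'\le\omega/x$ would be square integrable. Our rational function therefore decays faster than every power along a sequence of points tending to infinity. Hence $Pb=0$.

For each half-wall that runs in a direction $+T_j$, subtract its complete periodic extension from $b$. Call the result $b'$. It satisfies $Pb'=0$. Up to a finite set, it consists of half-walls running in the directions $-T_j$. Let $W_j$ be the sum of the complete extensions of those with period $T_j$.

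The function $P_jb'$ has period $T_j$, because $\Delta_{T_j}P_jb'=0$. For any fixed $z$ it vanishes at $z+NT_j$ when $N$ is large, so it vanishes everywhere. Evaluating it at $z-NT_j$ gives $P_jW_j=0$. For $i\ne j$, the operator $\Delta_{T_i}$ is injective on functions supported in a strip parallel to $T_j$. Hence $W_j=0$.

So $b'$ has finite support. Since $Pb'=0$, it is zero. This proves Theorem 1. ∎

The argument also tells us how a junction leaks. If half-walls meet without forming a sum of periodic walls, then $Pg_b$ is a nonzero rational function. Every distant point $z$ then lies within a bounded distance of a point where $|\nabla\theta|\ge c|z|^{-N}$, for some fixed $N$. No finite rearrangement of the core can cure this.

## III. Incommensurate Boundaries

How well can a boundary do if its angle is irrational? We'll treat $d=2$ and $d=3$ together, with any positive definite elastic constants.

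### A. Flat boundaries

Take the lattice $\mathbb Z^d$, with coordinates $(x,y)$, where $y\in\mathbb R^m$ and $m=d-1$. A *flat boundary* in the plane $x=0$ is described by a slip $s:\mathbb Z^m\to\mathbb Z^d$. The displacement $u$ jumps by $s(n)$ across the cell $n+[0,1)^m$. The dislocations lie between the cells. Their Burgers vectors are the differences of $s$, which we assume bounded.

The mean gradient $F$ of $s$, when it exists, is the Burgers vector density. By Frank's formula [3], stress-free grains that differ by an infinitesimal rotation $\Theta$ have $Fy=\Theta(0,y)$.

I need only the standard form of the elastic solution [12]. A slip $\hat se^{ik\cdot y}$, with $k\ne0$, produces
$$u=e^{ik\cdot y}\,e^{-|x|N_\pm(k)}A_\pm(k)\,\hat s\qquad(\pm x>0).\tag{5}$$
The matrices $N_\pm$ and $A_\pm$ are smooth for $k\ne0$, and homogeneous of degrees one and zero. The eigenvalues of $N_\pm$ have positive real parts, and $A_+-A_-=I$. In particular, the symbol $G(x,k)$ that takes the slip to $\nabla u$ obeys
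$$|\partial_k^\beta G|\le C|k|^{1-|\beta|}e^{-2c_0|x||k|}\qquad(|\beta|\le3)\tag{6}$$
for some $c_0>0$.

The field $\nabla^2u$ is the convolution of the dislocation density with a kernel that is integrable in $y$ and has mean zero. We call the boundary *screened at rate $\omega$* if $|\nabla^2u|\le Ce^{-\omega(|x|)}$ for $|x|\ge1$. As before, the same bound on the stress implies this. Indeed, $\nabla^2u$ is a linear combination of derivatives of the strain, and interior elliptic estimates apply.

### B. Rounding well

**Theorem 2.** *Let $d=2$ or $3$, and suppose $\int_0^\infty\omega'(x)^d\,dx<\infty$. For every misorientation $\Theta$ there is a flat boundary with that misorientation whose stress is at most $Ce^{-\omega(|x|)}$ for $|x|\ge1$. If $d=2$ and the tilt angle $\alpha$ lies in $(0,1)$, it can be made of identical unit edge dislocations, at most one per site.*

Taking $\alpha$ irrational shows that condition (a) of Theorem 1 is exact.

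We must round $Fn$ to integers while keeping the error out of the long wavelengths. Engineers call this sigma–delta modulation. I use Güntürk's greedy scheme with a filter of infinite order [13], and the lexicographic ordering of Helson and Lowdenslager [14]. The filter we need is built in Appendix B.

**Lemma 2.** *Let $m=1$ or $2$. Let $W\ge0$ be nonincreasing, with $\int_0^1W(t)t^{m-1}dt<\infty$. There is a real $h\in\ell^1(\mathbb Z^m)$, with $h(0)=1$ and $h(n)=0$ for lexicographically negative $n$, whose symbol $H(k)=\sum_n h(n)e^{-ik\cdot n}$ is $C^3$ and satisfies*
$$|\partial^\beta H(k)|\le C|k|^3e^{-W(|k|)}\qquad(|\beta|\le3,\ k\in\mathbb R^m).$$
*For $m=1$, we can make $\|\Delta_1(h-\mathbf 1_{\{0\}})\|_{\ell^1}$ as small as we like.*

*Proof of Theorem 2.* By (2), the lemma applies to $W(t)=\omega^*(c_0t)$.

Set $v=0$ outside a large box, and visit the sites of the box in lexicographic order. At the site $n$, the convolution $(h*v)(n)$ equals $v(n)$ plus terms that are already fixed. So we can choose $v(n)\in[-\frac12,\frac12]^d$ to make
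$$s(n)=Fn+(h*v)(n)\tag{7}$$
an integer vector. Let the box grow and take a pointwise limit along a subsequence. Since $h$ is summable, (7) is then an integer vector for every $n$, and its differences are bounded.

The displacement jump splits into three parts.

The first is the linear function $Fy$. It rotates one grain rigidly by $\Theta$ and produces no stress.

The second is the periodic function $F(\lfloor y\rfloor-y)$. Its stress decays exponentially, hence faster than $e^{-\omega}$, because $\omega'\to0$.

The third is $(h*v)(\lfloor y\rfloor)$. It gives
$$\nabla u=\sum_nJ_x(y-n)\,v(n),\qquad \hat J_x=G\,\hat\chi\,H,$$
where $\chi$ is the indicator of the unit cell. By (6), Lemma 2 and the inequality $tx+\omega^*(t)\ge\omega(x)$,
$$|\partial^\beta\hat J_x|\le C(1+|k|)^4e^{-2c_0|x||k|-\omega^*(c_0|k|)}\le C(1+|k|)^4e^{-c_0|x||k|}\,e^{-\omega(|x|)}$$
for $|\beta|\le3$. Inverting the Fourier transform gives $|J_x(y)|\le C(1+|y|)^{-3}e^{-\omega(|x|)}$ for $|x|\ge1$. Summing over $n$ proves the stress bound.

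For $d=2$ we have $Fn=(\alpha n,0)$, and we take the second component of $v$ to be zero. The Burgers vector $s_1(n+1)-s_1(n)$ differs from $\alpha+v_1(n+1)-v_1(n)$ by at most $\frac12\|\Delta_1(h-\mathbf 1_{\{0\}})\|_{\ell^1}$. Make this smaller than $\min(\alpha,1-\alpha)$. The Burgers vector is then an integer strictly between $-1$ and $2$. ∎

### C. Three dimensions

Theorem 2 gives every three-dimensional boundary a decay $\exp(-x^\gamma)$ for each $\gamma<2/3$. That exponent cannot be raised.

**Theorem 3.** *Let a flat boundary in three dimensions be screened at a rate with $\omega(x)/x^{2/3}\to\infty$. Then $F$ exists and has rational entries, and the boundary is screened exponentially. Conversely, every rational $F$ belongs to an exponentially screened boundary.*

The converse is easy, since $s(n)=\lfloor Fn\rfloor$ has periodic differences.

For the direct statement, counting patterns no longer yields a period, so we look for a recurrence. Fix a smooth radial function $\phi$, supported in $\frac14\le|k|\le4$ and equal to one for $\frac12\le|k|\le2$. For a bounded function $q$ on $\mathbb Z^m$ and small $\delta$, let $q_\delta$ be the result of applying the Fourier multiplier $\phi(k/\delta)$ to $q$. Put $\epsilon_q(\delta)=\sup|q_\delta|$. Appendix C proves the following.

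**Lemma 3.** *Let $m=1$ or $2$, and let $q:\mathbb Z^m\to\mathbb Z$ be bounded. If $\delta^m\log\epsilon_q(\delta)\to-\infty$ as $\delta\to0$, then some nontrivial finite integer combination of translates of $q$ vanishes identically.*

We also use a theorem of Kari and Szabados [15]. *If a bounded integer-valued function $q$ on $\mathbb Z^2$ satisfies such a relation, then $\Delta_{T_1}\cdots\Delta_{T_r}q=0$ for some pairwise nonparallel integer vectors $T_j$.*

*Proof of Theorem 3.* Let $q$ be one component of a nearest-neighbor difference of $s$. By (5), the Fourier transform of the displacement jump at $k\ne0$ is
$$e^{xN_+}\hat u(x,k)-e^{xN_-}\hat u(-x,k)$$
for every $x>0$. Here $\hat u=-|k|^{-2}\widehat{\nabla_y^2u}$, with $\nabla_y^2$ the Laplacian in $y$.

The cell factor $\hat\chi$ does not vanish near $k=0$. So $q_\delta$ is obtained by applying multipliers to $\nabla_y^2u(\pm x,\cdot)$ and sampling at lattice points. These multipliers are supported in $\delta/4\le|k|\le4\delta$, and their derivatives up to third order are at most $C\delta^{-C}e^{Cx\delta}$. A bound of the same form holds for the $L^1$ norms of their kernels. Therefore
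$$\epsilon_q(\delta)\le C\delta^{-C}e^{Cx\delta-\omega(x)}\qquad(x\ge1).$$
Choosing $x=\delta^{-3}$ gives $\delta^2\log\epsilon_q(\delta)\to-\infty$. Lemma 3 and the Kari–Szabados theorem now apply.

Write $T_j=l_jt_j$, with $t_j$ primitive and $l_j\ge1$. Then $\Delta_{T_j}=\Delta_{t_j}S_j$, where $S_j$ is a sum of $l_j$ translations. The function $p=S_1\cdots S_rq$ satisfies $\prod_j\Delta_{t_j}p=0$. Hence
$$p_i=\prod_{j\ne i}\Delta_{t_j}\,p$$
is invariant under $t_i$. This means that $p_i(n)=a_i(\ell_i\cdot n)$, where $\ell_i$ is primitive and perpendicular to $t_i$, and $a_i$ is a bounded integer sequence.

The map $\xi\mapsto\xi\ell_i$ embeds the circle of frequencies in the torus. So for small $\delta$,
$$\epsilon_{a_i}(\delta/|\ell_i|)=\epsilon_{p_i}(\delta)\le C\epsilon_q(\delta).$$
By Lemma 3 with $m=1$, the sequence $a_i$ obeys a linear recurrence. It takes finitely many values, so it is periodic. Thus $\Delta_{t_i'}p_i=0$ for some integer vector $t_i'$ not parallel to $t_i$.

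Let $k$ be in the spectrum of $p$, meaning the support of its Fourier transform. The symbol of every operator that annihilates $p$ vanishes at $k$. So $k\cdot t_i\in2\pi\mathbb Z$ for some $i$. In addition, either $k\cdot t_i'\in2\pi\mathbb Z$, or $k\cdot t_j\in2\pi\mathbb Z$ for some $j\ne i$. This leaves finitely many points, all in $2\pi\mathbb Q^2$. A bounded function with finite spectrum is a trigonometric polynomial, so $p$ is periodic in both directions.

Sum $p$ over a period cell. We obtain an operator $R$, a sum of some number $L\ge1$ of translations, such that $Rq$ is a constant integer $L'$. Then $R(q-L'/L)=0$. The symbol of $R$ equals $L$ at $k=0$, so $q-L'/L$ has no spectrum near the origin. In particular, $q$ has the rational mean $L'/L$.

This holds for all six choices of $q$, so $F$ exists and is rational. The mean density contributes nothing to $\nabla^2u$, and all the remaining frequencies have $|k|\ge c$. By (5), $\nabla^2u$ decays exponentially. ∎

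## IV. What Is Still Mysterious

Here is where we stand for a flat boundary of irrational misorientation.

| | Attainable $\omega(x)$ | Impossible $\omega(x)$ |
|---|---|---|
| $d=2$ | $x^{1/2}/(\log x)^{a}$ for $a>1/2$ | $c\,x^{1/2}/(\log x)^{1/2}$ |
| $d=3$ | $x^{2/3}/(\log x)^{a}$ for $a>1/3$ | $\omega(x)/x^{2/3}\to\infty$ |

In an isotropic two-dimensional crystal the criterion is exact. In three dimensions the exponent is exact, but a logarithmic window remains, and I have not proved that $\int\omega'^3=\infty$ forces rationality. Nor have I treated thick walls or junction lines in three dimensions, infinitely many junctions in two, or finite rotations.

The lattice is essential. If the cores could sit anywhere, even spacing would screen every tilt angle exponentially. Energy, on the other hand, plays no role. Theorems 1 and 3 apply to every arrangement, ground states included. I do not claim that the boundaries of Theorem 2 minimize the energy.

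To sum up, the crystal's Meissner effect is a matter of commensurability. Imposed as a constraint in the plane, it allows only straight periodic walls and their crossings. At irrational angles it gives way to a stretched exponential at best, with critical exponent $(d-1)/d$ in two and three dimensions.

## Appendix: Three Lemmas

### A. Walls cannot end

We prove Lemma 1 using a classical fact [16]. If a bounded analytic function on a disc or half-plane is not identically zero, then the logarithm of its boundary modulus is integrable against harmonic measure. It is enough to show that $g_a$ vanishes on a half-plane, since it then has no poles.

Suppose first that $\omega=x/\Lambda$. The function $g_a$ is bounded and analytic for $\operatorname{Re}z\le-1$, and $\log|g_a(-1+iy)|\le C-c|y|$. The logarithmic integral diverges, so $g_a=0$.

Now suppose $M=0$ and $\int\omega'^2=\infty$. Let $\Sigma=K\cap\{\operatorname{Re}z\ge0\}$, a half-strip. Take $z$ at distance $Y\ge8(w'+1)$ from $\Sigma$.

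On the circle of radius $Y/2$ about $z$, the function $g_a$ is bounded by a constant independent of $z$. At least a third of this circle lies $Y/4$ or more from the real axis, and hence $Y/8$ or more from $K$. Since $\log|g_a|$ is subharmonic and $\omega(Y/8)\ge\omega(Y)/8$,
$$|g_a(z)|\le Ce^{-\omega(Y)/24}.\tag{8}$$

For $\operatorname{Re}\zeta>0$, put $\Phi(\zeta)=\sum_na(n)e^{-\zeta n}$. Integrating term by term around the boundary of the $Y$-neighborhood of $\Sigma$ gives
$$\zeta\Phi(\zeta)=-\frac1{2\pi i}\oint g_a(z)e^{-\zeta z}dz .$$
On this contour, $|e^{-\zeta z}|\le e^{|\zeta|(Y+w')}e^{-(\operatorname{Re}z)_+\operatorname{Re}\zeta}$. So for $|\zeta|\le1$, the bound (8) gives
$$|\zeta\Phi|\le C\Big(Y+\frac1{\operatorname{Re}\zeta}\Big)e^{|\zeta|Y-\omega(Y)/24}\le\frac{C}{\operatorname{Re}\zeta}\,e^{2|\zeta|Y-\omega(Y)/24}.$$
After enlarging $C$, the final bound holds for all $Y\ge0$.

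In the disc $|\zeta-\frac12|\le\frac12$ we have $\operatorname{Re}\zeta\ge|\zeta|^2$. Optimizing over $Y$, we find there
$$|\zeta^3\Phi(\zeta)|\le Ce^{-\omega^*(48|\zeta|)/24}.$$
Thus $\zeta^3\Phi$ is bounded in the disc. By (2), its logarithmic integral diverges at the boundary point $\zeta=0$. Hence $\Phi=0$. Finally, for $\operatorname{Re}z<0$,
$$g_a(z)=\int_0^\infty\zeta\Phi(\zeta)e^{\zeta z}d\zeta=0 .\qquad∎$$

### B. The filter

We prove Lemma 2. Let $k\in[-\pi,\pi]^m$ and $z_i=e^{-ik_i}$. Put $\delta_j=2^{-j}$ and
$$\psi_j(z)=\frac{\delta_j}{1+\delta_j-z}.$$
On the unit circle, $\operatorname{Re}\psi_j\ge\delta_j^2/(\delta_j+|k|)^2$, and the $l$-th derivative of $\psi_j$ in $k$ is at most $C\delta_j|k|^{-1-l}$.

For $m=1$, set $Q_j=\psi_j(z_1)$. For $m=2$, set
$$Q_j=[\psi_j(z_1)-\psi_j(0)]\operatorname{Re}\psi_j(z_2)+\psi_j(0)\,\psi_j(z_2).$$
In both cases $Q_j$ has real, summable Fourier coefficients, which vanish at lexicographically negative sites. Its constant term is $\psi_j(0)^m\le\delta_j^m$. Its real part is $\prod_i\operatorname{Re}\psi_j(z_i)$, which is positive, and at least $1/16$ when $|k|\le\delta_j$.

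Let $\lambda_j=16W(\delta_{j+1})$. By hypothesis, $\sum_j\lambda_j\delta_j^m<\infty$. Given $0<\eta<1$, choose $J$ so that $\sum_{j\ge J}\lambda_j\delta_j^m\le\eta$, and define
$$E=\sum_{j\ge J}\lambda_jQ_j,\qquad R(z)=\frac{1-z}{1+\eta-z},\qquad H_0=e^{-E}\prod_{i=1}^mR(z_i)^9 .$$
Then $\operatorname{Re}E\ge0$ everywhere, and $\operatorname{Re}E\ge W(|k|)$ for $|k|\le\delta_J$.

Write $\Pi=\prod_i|k_i|$. Off the axes, $|\partial^\beta E|\le C\Pi^{-1-|\beta|}$. So for $|\beta|\le3$,
$$|\partial^\beta H_0|\le C_\eta\,\Pi^{9-2|\beta|}e^{-\operatorname{Re}E}\le C_\eta\,\Pi^3e^{-\operatorname{Re}E}.$$
These derivatives extend continuously by zero to the axes. Thus $H_0$ is $C^3$ on the torus, and its coefficients are $O(|n|^{-3})$, hence summable. Since $\Pi\le\pi|k|$, and $W(|k|)$ is bounded for $|k|\ge\delta_J$, the estimate of the lemma follows.

If we truncate the sum $E$, the coefficients of $H_0$ are real and vanish at lexicographically negative sites, because these properties survive products and exponentials. For such series the constant term is multiplicative. By dominated convergence the same conclusions hold for the full sum, and the constant term is
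$$h_0=(1+\eta)^{-9m}\exp\Big(-\sum_{j\ge J}\lambda_j\psi_j(0)^m\Big)=1-O(\eta),\qquad h_0>0.$$
We take $H=H_0/h_0$.

For $m=1$, the following bounds hold with constants independent of $\eta$ (primes denote derivatives in $k$):
$$|R|\le\min\Big(1,\frac{C|k|}{\eta+|k|}\Big),\qquad|1-R|\le\frac{C\eta}{\eta+|k|},\qquad|R'|\le\frac{C\eta}{(\eta+|k|)^2},$$
$$|E|\le\frac{C\eta}{|k|},\qquad|E'|\le\frac{C\eta}{k^2}.$$
They give $|H_0-1|\le C\eta/(\eta+|k|)$ and $|H_0'|\le C\eta/(\eta+|k|)^2$. So $(1-z)(H_0-1)$ is $O(\eta)$, and its derivative has $L^2$ norm $O(\sqrt\eta)$. By Cauchy–Schwarz, its coefficients have $\ell^1$ norm $O(\sqrt\eta)$. Replacing $H_0$ by $H$ changes this by $O(\eta)$. ∎

### C. A vanishing determinant

We prove Lemma 3 by the trick behind the Pólya–Carlson theorem: an integer determinant of modulus less than one is zero.

Let $n$ be a large multiple of four, and consider the box $\{0,\dots,n-1\}^m$, which has $V=n^m$ sites. Take any $V$ translates of $q$, restrict them to the box, and use them as the columns of an integer matrix $X$. We will show that $\det X=0$, for an $n$ that does not depend on the translates. The restricted translates then span a proper subspace of $\mathbb Q^V$, and an integer vector perpendicular to it is the relation we want.

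Fix a large $\lambda$. Choose a small $\delta_0$ such that $\epsilon_q(\delta)\le e^{-\lambda\delta^{-m}}$ for $\delta\le\delta_0$. Let $\rho$ be a Gevrey cutoff, supported in $(0,1)^m$ and equal to one on $[\frac14,\frac34]^m$, with $|\partial^\beta\hat\rho(\xi)|\le Ce^{-c\sqrt{|\xi|}}$ for $|\beta|\le3$. Consider the waves
$$e_k(y)=\rho(y/n)\,e^{ik\cdot y},\qquad k\in\frac{4\pi}{n}\mathbb Z^m,\quad n^{-1/6}\le|k|\le\delta_0 .$$
They are orthogonal on the central box of side $n/2$, so their Gram matrix on the whole box is at least the identity. Complete them with an orthonormal basis of their orthogonal complement. These $V$ vectors are the rows of a matrix $Z$ with $|\det Z|\ge1$.

Fix $k$ and put $\delta=|k|$. Split $\rho=\rho_1+\rho_2$ with a smooth frequency cutoff, so that $\hat\rho_1$ lives in $|\xi|\le n\delta/2$ and $\hat\rho_2$ in $|\xi|\ge n\delta/4$. Then
$$|\rho_1(t)|\le C(1+|t|)^{-3},\qquad|\rho_2(t)|\le Ce^{-c\sqrt{n\delta}}(1+|t|)^{-3}.$$
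The multiplier $\phi(\cdot/\delta)$ equals one on the frequencies of $\rho_1(y/n)e^{ik\cdot y}$. When we pair that function with a translate of $q$, we may therefore replace $q$ by $q_\delta$. So every entry in row $k$ of $ZX$ is at most
$$CV\big(\epsilon_q(\delta)+e^{-c\sqrt{n\delta}}\big)\le CVe^{-\lambda|k|^{-m}}.$$
The last step holds for large $n$, because $\sqrt{n\delta}\ge n^{5/12}$ while $\delta^{-m}\le n^{1/3}$. The entries in the other rows are at most $C\sqrt V$.

Hadamard's inequality now gives
$$\log|\det X|\le V\log(CV^{3/2})-\lambda\sum_k|k|^{-m}.$$
Comparing the sum with an integral shows that $\sum_k|k|^{-m}\ge c_1V\log n$ for large $n$, where $c_1>0$ depends only on $m$. Take $\lambda>4/c_1$, and then $n$ large. The right side is negative, so $\det X=0$. ∎
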